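\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\msb{\overline{\rm MS}}
\def\ep{\varepsilon}
\def\D{{\cal D}}

\begin{document}

\begin{center}
{\Large \bf Quark-driven Gluons and their Sign at high $x$}

\vspace*{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the part of the $\msb$ gluon distribution that is driven by the quarks at high $x$. This term, and the splitting function $P_{gq}$, are resummed for large moments $N$ at fixed, small $\alpha_s\ln N$. Earlier results give the three leading towers of logarithms at fixed $\alpha_s\ln^2N$. Both quantities turn out to be the real part of an exponential with a complex exponent, which we obtain in closed form together with its normalization. They oscillate, with an amplitude that grows relative to the leading-order result. Hence, under a weak condition on the input, there is no scale above which the resummed $\msb$ partons are non-negative for all $x$, even though the physical gluon stays positive. The changes of sign lie far beyond the reach of data.
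\end{abstract}

The gluon distribution of the proton at high $x$ enters the predictions for high-$E_T$ jets and for heavy new particles, but it is poorly measured. Its form as $x\to1$ is therefore usually assumed. The counting rules \cite{BF} suggest that it is softer than the valence quarks by two powers of $1-x$. Leading-order (LO) evolution generates a harder component \cite{LY}. For the moments $f(N)=\int_0^1dx\,x^{N-1}f(x)$ of the gluon $g$ and the quark singlet $\Sigma$ it gives
\beq
\frac{g}{\Sigma}\;\simeq\;\frac{C_F}{2(C_A-C_F)}\,\frac{1}{NL},\qquad L=\ln N+\gamma_E .
\label{eq:LO}
\eeq

Martin, Roberts, Stirling and Thorne \cite{MRST} observed that beyond LO any such assumption depends strongly on the factorization scheme. They took the gluon to be soft in the DIS scheme. The $\msb$ gluon is then driven by the quarks through the change of scheme, with $g/\Sigma\sim(\alpha_sC_F/2\pi)\ln^2N$, and this improved their fit to the Tevatron jet data. They mentioned that the logarithms could be resummed.

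The DIS gluon is, however, only a convention. As Vogt has stressed \cite{V07}, a physical gluon is provided by the structure function $F_\phi=C_{\phi,g}\,g+C_{\phi,q}\,\Sigma$ of a scalar that couples to gluons \cite{FP,SMVV}. The idea of Ref.~\cite{MRST} then takes the form
\beq
g\;=\;\frac{F_\phi}{C_{\phi,g}}\;+\;\frac{V}{N}\,\Sigma,\qquad\quad V=-N\,\frac{C_{\phi,q}}{C_{\phi,g}} .
\label{eq:g}
\eeq
At first order $V\simeq(\alpha_sC_F/2\pi)L$. Our aim is to find what becomes of $V$, and of $g$, when all orders are summed.

Let us recall what is known. Put $a=\alpha_s(Q^2)/4\pi$ and $\tilde a=4(C_A-C_F)aL^2$. Vogt \cite{V10} found the leading double logarithms,
\beq
NP_{gq}=2C_Fa\,{\cal B}_0(-\tilde a),\qquad
V=\frac{C_F}{2(C_A-C_F)L}\Big[{\cal B}_0(-\tilde a)-e^{-\tilde a/2}\Big].
\label{eq:DL}
\eeq
Here ${\cal B}_j(X)=\sum_n{\rm Ber}_nX^n/[n!(n+j)!]$, and ${\rm Ber}_n$ are the Bernoulli numbers. The next two towers, of relative order $1/L$ and $1/L^2$ at fixed $\tilde a$, were obtained in Refs.~\cite{ASV,ALV}. Beneke et al.\ \cite{B20} derived (\ref{eq:DL}) in effective field theory, where the Bernoulli numbers come from a factor $1/(N^\ep-1)$ in $4-2\ep$ dimensions. Recently Beneke, Schnubel and Szafron \cite{BSS} factorized the gluon distribution near $x=1$ and resummed its leading logarithms.

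Vogt noticed that ${\cal B}_0$ oscillates. Nevertheless, the formula ${\rm Ber}_n/n!=-\sum_{k\ne0}(2\pi ik)^{-n}$, valid for $n\ge2$, gives
\[
{\cal B}_0(-\tilde a)=1+\frac{\tilde a}{2}+2\sum_{k\ge1}\Big(1-\cos\frac{\tilde a}{2\pi k}\Big),
\]
so both expressions in (\ref{eq:DL}) are positive. This is in line with the argument \cite{POS} that $\msb$ partons are positive at high enough scales, although they need not be at low scales \cite{CRS}. We shall see that the positivity of (\ref{eq:DL}) is lost in the region $aL\sim{\rm constant}$, where the coupling runs appreciably between $Q^2/N$ and $Q^2$ and all towers contribute.

We work at leading twist, and keep the leading power of $1/N$ in each splitting and coefficient function. Thus $P_{gq}=p/N$ and \cite{Kor}
\beq
\Delta\equiv P_{qq}-P_{gg}=A(a)L+B(a),\qquad A=A_1a+A_2a^2+\dots,\qquad B=B_1a+\dots,
\eeq
where
\[
A_1=4(C_A-C_F),\qquad A_2=2A_1\Big[\Big(\frac{67}{18}-\zeta_2\Big)C_A-\frac59n_f\Big],\qquad B_1=3C_F-\beta_0 .
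\]
In $4-2\ep$ dimensions the derivative with respect to $\ln Q^2$ is
\[
\D=-a\,[\ep+b(a)]\,\partial_a,\qquad b=\beta_0a+\beta_1a^2+\dots,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac23n_f>0 .
\]

We take from the literature two properties of the unfactorized partonic structure functions $T_{\phi,g}$ and $T_{\phi,q}$. The first is mass factorization,
\beq
T_{\phi,g}=\tilde C_{\phi,g}Z_{gg},\qquad T_{\phi,q}=\tilde C_{\phi,g}Z_{gq}+\tilde C_{\phi,q}Z_{qq},\qquad \D Z=PZ .
\label{eq:fac}
\eeq
Here $Z-1$ consists of pure poles in $\ep$, while $\tilde C$ has no poles and reduces to $C$ at $\ep=0$.

The second concerns the dependence on $z=e^{\ep L}$. {\it The coefficients of $a^n$ in $T_{\phi,g}$ and in $NT_{\phi,q}$ are polynomials in $z$ of degree at most $n$, with $N$-independent coefficients, and those of $NT_{\phi,q}$ vanish at $z=0$.} We call this the two-scale property, since it reflects the fact that each loop has the scale $Q^2$ or $Q^2/N$. It is the content of Eqs.~(3.1), (3.2) and (3.22) of Ref.~\cite{ASV}, and it also underlies Refs.~\cite{ALV,B20}.

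First we obtain exact expressions for $V$ and $p$. Define
\beq
\rho=-N\frac{T_{\phi,q}}{T_{\phi,g}},\qquad
E=\frac{Z_{qq}}{Z_{gg}}=\exp\Big[-\int_0^a\frac{da'}{a'}\,\frac{\Delta(a')}{\ep+b(a')}\Big].
\label{eq:E}
\eeq
By (\ref{eq:fac}), $\rho/E=\tilde V-NZ_{gq}/Z_{qq}$, where $\tilde V=-N\tilde C_{\phi,q}/\tilde C_{\phi,g}$. The first term has no poles and the second has only poles. Moreover $-a\partial_a$ acting on the residue of $Z_{gq}$ gives $P_{gq}$. Hence
\beq
V=\mathop{\rm Res}_{\ep=0}\frac{\rho}{\ep E},\qquad\quad p=a\partial_a\mathop{\rm Res}_{\ep=0}\frac{\rho}{E}.
\label{eq:res}
\eeq

To find the structure of $\rho$ we use the running coupling in $4-2\ep$ dimensions, as is done for the Sudakov form factor \cite{MS}. Let
\[
\xi=\frac a\ep,\qquad y=\xi\,\exp\Big[-\int_0^a\frac{da'}{a'}\,\frac{b(a')}{\ep+b(a')}\Big],\qquad \D y=-\ep y .
\]
Since $b(\ep\xi)/\ep$ is a power series in $\xi$ and $\ep$, so is $y=\xi+O(\xi^2)$. We may therefore write $A=\ep\sum c_ny^n$ and $B=\ep\sum d_ny^n$, where $c_n$ and $d_n$ are regular at $\ep=0$, and $c_1=A_1$, $d_1=B_1$. Then $\ln E=-\sum(Lc_n+d_n)y^n/n$. Now introduce
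\beq
S(y)=\sum_{n\ge1}y^n\Big[c_n\frac{z^n-1}{n^2\ep}+\frac{d_n}{n}\Big],
\label{eq:S}
\eeq
whose $a^n$ coefficient is a polynomial of degree at most $n$ in $z$. We have
\beq
\Phi\equiv\frac{e^{-S}}{E}=\exp\Big[-\sum_{n\ge1}c_ny^n\,\frac{z^n-1-n\ep L}{n^2\ep}\Big]
=\exp\Big[-\int_0^Ldr\,(L-r)A(\bar a(r))\Big].
\label{eq:Phi}
\eeq
Here $\bar a(r)$ is the coupling at the scale $Q^2e^{-r}$, obtained by $y\to ye^{\ep r}$. The last form shows that $\Phi$ has no poles in $\ep$.

Define $K=-e^{S}\,\D\rho$. Since $\D(NZ_{gq}/Z_{gg})=pE$, we find
\beq
\Phi K=p-(\D+\Delta)\tilde V ,
\label{eq:K}
\eeq
so $K$ has no poles either. By the two-scale property, its $a^n$ coefficient is $z$ times a polynomial of degree at most $n-1$ in
\[
\ell=(z-1)/\ep=L+O(\ep).
\]
The coefficients of this polynomial are regular at $\ep=0$. Otherwise their highest pole would survive in $K$, multiplied by a non-zero polynomial in $L$. Therefore\footnote{At $\ep=0$ this is the single-logarithmic behaviour of the physical evolution kernel that was conjectured in Ref.~\cite{SMVV} and confirmed for the leading logarithms in Ref.~\cite{V10}.}
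\beq
K=a\,z\,\kappa(a,a\ell,\ep),\qquad \kappa(0,0,0)=2C_F ,
\label{eq:kappa}
\eeq
where $\kappa$ is a power series in its three arguments, with $N$-independent coefficients. Integrating $\D\rho=-e^{-S}K$, with $S$ as the integration variable, we arrive at
\beq
\rho=\int_0^{S(y)}ds\;e^{-s}f(s,\ep),\qquad f=\frac{\xi\,z\,\kappa}{y\,\partial_yS}\bigg|_{S=s}.
\label{eq:rho}
\eeq

So far these are identities between formal series. From now on we treat $A$, $B$, $b$ and $\kappa$ as convergent near the origin. This covers their truncation at any order, which is how a resummation is normally defined.\footnote{At fixed $\tilde a$ and $\ep L$ the quantities $y$, $a\ell$ and $\ep$ are $O(1/L)$. So any finite number of towers, like any finite number of loops, is reproduced exactly by a truncation. We make no claim about the summability of the untruncated series.} The answer will not depend on the truncation, although the constant $\lambda_*$ below may. Let
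\beq
\hat L=L+\frac{B_1}{A_1},\qquad\lambda=\beta_0a\hat L,\qquad u=\frac{\lambda}{2\pi i},\qquad
\gamma(\lambda)=\frac{A_1}{2\beta_0}\ln\Big(1+\frac{\lambda^2}{4\pi^2}\Big),
\eeq
and
\begin{align}
G=\;&\frac{A_1}{\beta_0}\,\hat L\,\ln(1+u)+\frac{2\pi iA_2}{\beta_0^2}\Big[u-\ln(1+u)\Big]\nonumber\\
&-\frac{2\pi iA_1\beta_1}{\beta_0^3}\Big[u+\frac{u}{1+u}-2\ln(1+u)\Big].
\label{eq:G}
\end{align}
Note that ${\rm Re}\,G=\gamma(\lambda)L+O(1)$, so $|e^G|$ grows as $N^{\gamma}$. Our main result is the following. {\it There is a $\lambda_*>0$ such that, as $N\to\infty$ with $\lambda$ in any closed subinterval of $(0,\lambda_*)$,}
\begin{align}
V&=-\frac{C_F}{(C_A-C_F)\hat L}\,\Big[{\rm Re}\,e^{G}+O\big(N^{\gamma}/L\big)\Big],
\label{eq:V}\\
NP_{gq}&=-4C_Fa\,\Big[{\rm Re}\,\frac{e^{G}}{1+u}+O\big(N^{\gamma}/L\big)\Big].
\label{eq:P}
\end{align}
The reason is that $f$ depends on $N$ only through $z$, and $z$ returns to 1 at $\ep=2\pi ik/L$. Near these points $f$ is given by lowest-order perturbation theory, while $1/E$ is large.

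For the proof we choose small constants $\eta$, $\delta$, $\delta'$, $\theta$ and $\lambda_*$, in this order. The letters $C$ and $c$ denote positive constants that are independent of $L$, $s$, $k$ and $\lambda$.

We begin with a bound on $f$. Write $M=\max(1,|z|)$. If $M|y|$, $|\ep|$ and $1/|\ell|$ are all at most $\eta$, then (\ref{eq:S}) gives
\[
\partial_yS=\sum_{n\ge1}y^{n-1}\Big[c_n\ell\,\frac{1+z+\dots+z^{n-1}}{n}+d_n\Big]=A_1\ell\,[1+O(\eta)] .
\]
So $S$ is one-to-one on the disc $|y|\le\eta/M$, and its image contains the disc $|s|\le A_1\eta|\ell|/2M$. The arguments $\ep\xi$ and $(z-1)\xi$ of $\kappa$ are $O(\eta)$ there. Since $|\ep|\le2M/|\ell|$, it follows for small $\delta$ that
\beq
M\,(1+|s|)\le\delta\,|\ell|\quad\Longrightarrow\quad f\ \hbox{is analytic and}\ \ |f|\le C\,|z/\ell| .
\label{eq:dom}
\eeq
We also need bounds on $E$. For $|\ep|\ge1/L$ and small $\lambda$ we have $b(a)\le|\ep|/2$, and also $\int_0^a\Delta\,da'/a'\le C\lambda$. Hence (\ref{eq:E}) gives
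\beq
|\ln E|\le\frac{C\lambda}{|\ep|},\qquad\quad\Big|\frac{\partial\ln E}{\partial(1/\ep)}\Big|\le C\lambda .
\label{eq:Eb}
\eeq

Consider the circle $|\ep|=1/L$, and put $w=\ep L$. On this circle $y=O(\lambda)$, so the series in $a$ converge uniformly and the residues (\ref{eq:res}) are contour integrals. From (\ref{eq:Phi}),
\[
\ln\Phi=-A_1aL^2\Big[\frac{e^w-1-w}{w^2}+O(\lambda)\Big].
\]
For $|w|=1$ the real part of the fraction is at least $\frac12-\sum_{n\ge3}1/n!=3-e>0$, so $|\Phi|\le1$. Using $a\partial_a(\rho/E)=(\Phi K+\Delta\rho/E)/(\ep+b)$, we obtain
\beq
V=I_0,\qquad p=\Delta\,I_{b(a)}+O(a),\qquad I_h=\oint\frac{d\ep}{2\pi i}\,\frac{\rho}{(\ep+h)E}.
\label{eq:I}
\eeq

On the same circle $|\ell|\ge cL$, so (\ref{eq:dom}) applies for all $|s|\le\theta L$ and gives $f=O(1/L)$. For small $\lambda_*$ both $|S(y)|$ and $|\ln E|$ are less than $\theta L$. The modulus of $e^{-s}/E$ is then at most 1 at $s=S(y)$ and at $s=\theta L$, and hence on the segment joining these points. Changing the upper limit in (\ref{eq:rho}) to $\theta L$ therefore costs only $O(1)$:
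\beq
I_h=\int_0^{\theta L}ds\,e^{-s}\oint\frac{d\ep}{2\pi i}\,\frac{f(s,\ep)}{(\ep+h)E}\;+\;O(1).
\label{eq:I2}
\eeq

Next, for each $s$, we enlarge the contour. Let $m$ be the largest integer with $(2m+1)\pi/L\le\delta'/(1+s)$. For small $\theta$ we have $m\ge2$. We replace the original circle by the circle $|\ep|=(2m+1)\pi/L$, minus the anticlockwise loops
\beq
\Gamma_k:\qquad\ep=\frac{2\pi ik}{L-t},\qquad|t|=\frac{4(1+s)}{\delta},\qquad1\le|k|\le m .
\eeq
To justify this we must verify the condition in (\ref{eq:dom}) between the contours.

On $\Gamma_k$ we have $|t|\le L/2$ and $|w-2\pi ik|=|\ep t|\le8\delta'/\delta\le\frac12$. So the loops are disjoint and lie between the two circles. There $z=e^{\ep t}$, which gives $M\le2$ and $|\ell|\ge|t|/2$, as required. On the outer circle $w$ is at a distance at least $\pi$ from the zeros of $e^w-1$. Hence $|z-1|\ge cM$, and the condition holds if $\delta'\le c\delta$. It has already been checked on the inner circle. Finally, $1/\ell$ and $z/\ell$ are analytic between the contours, so the maximum principle extends the condition to the whole region.

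On the outer circle $|\ep|\ge\delta'/[2(1+s)]$. For small $\lambda_*$ the first bound in (\ref{eq:Eb}) then gives $|1/E|\le e^{(1+s)/2}$. As $f$ is bounded, this circle contributes $O(1)$ to (\ref{eq:I2}).

On $\Gamma_k$ the second bound in (\ref{eq:Eb}) gives $|1/E|\le e^{(1+s)/2}/|E_k|$, where $E_k$ is the value of $E$ at $\ep=2\pi ik/L$. Also $f=O(1/t)$ and $d\ep=\ep\,dt/(L-t)$. So $\Gamma_k$ contributes at most $C/(L|E_k|)$. Now
\beq
\ln\frac1{|E_k|}=\int_0^a\frac{da'}{a'}\,\frac{\Delta(a')\,b(a')}{b(a')^2+(2\pi k/L)^2}=\gamma(\lambda/k)\,L+O(1),
\label{eq:Ek}
\eeq
and the integral decreases with $|k|$. There are $O(L)$ loops, so those with $|k|\ge2$ together give $O(N^{\gamma(\lambda/2)})$. This is smaller than $N^{\gamma(\lambda)}$ by a power of $N$.

It remains to evaluate $\Gamma_{\pm1}$. Here $\ep=O(1/L)$ and $\ep t=O((1+s)/L)$. Up to relative corrections of the latter size, we have $z=1$, $\kappa=2C_F$ and
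\[
y\,\partial_yS=\sum_{n\ge1}y^n\Big[c_n\frac{e^{n\ep t}-1}{n\ep}+d_n\Big]\simeq\frac{tA(\ep\xi)+B(\ep\xi)}{\ep}\simeq\xi\,(A_1t+B_1).
\]
That is,
\beq
f=\frac{2C_F}{A_1t+B_1}\,\Big[1+O\Big(\frac{1+s}{L}\Big)\Big].
\eeq
By the estimate just made, the correction contributes $O(N^\gamma/L^2)$. The main term has a simple pole at $t=-B_1/A_1$, where $\ep=\pm2\pi i/\hat L$. Its residue does not depend on $s$, and the $s$ integral is $1-e^{-\theta L}$. The two loops give complex conjugate results, so
\beq
I_h=-\frac{4C_F}{A_1\hat L}\;{\rm Re}\,\frac{\ep}{(\ep+h)E}\bigg|_{\ep=2\pi i/\hat L}+O\big(N^\gamma/L^2\big).
\label{eq:I3}
\eeq
At this value of $\ep$, the substitution $a'=\ep\sigma/\beta_0$ in (\ref{eq:E}) gives
\[
\ln\frac1E=\int_0^ud\sigma\,\Big[\frac{A_1\hat L}{\beta_0}\frac{1}{1+\sigma}+\frac{2\pi iA_2}{\beta_0^2}\frac{\sigma}{1+\sigma}
-\frac{2\pi iA_1\beta_1}{\beta_0^3}\frac{\sigma^2}{(1+\sigma)^2}\Big]+O\Big(\frac1L\Big),
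\]
which is $G+O(1/L)$. Moreover $b(a)/\ep=u+O(1/L)$ and $\Delta=A_1a\hat L\,[1+O(1/L)]$. Inserting (\ref{eq:I3}) in (\ref{eq:I}) proves (\ref{eq:V}) and (\ref{eq:P}).

We can test the exponent against the three known towers of $P_{gq}$, given in Eq.~(3.5) of Ref.~\cite{ALV}. Put $v=\tilde a/2\pi i$ and $\tau=1/(A_1L)$. By the formula for ${\rm Ber}_n$ quoted above, the part of ${\cal B}_j(-\tilde a)$ proportional to $e^v$ is $-v^{-j}e^v$. With this replacement their expression for $NP_{gq}$ becomes $-2C_Fa\,e^{W}$, where
\begin{align}
W=\;&v+\tau\Big[-\tfrac12\beta_0v^2+(2B_1-\beta_0)v+O(v^0)\Big]\nonumber\\
&+\tau^2\Big[\tfrac13\beta_0^2v^3+\tfrac12\big(\beta_0^2-3\beta_0B_1+2\pi iA_2\big)v^2+O(v)\Big]+O(\tau^3).
\label{eq:check}
\end{align}
The $\tau^2v^4$ term of the third tower cancels when the logarithm is taken, as it must. The terms not written out in the brackets are $O(1/L)$ at fixed $\lambda$. Expanding $G-\ln(1+u)$, with $\hat L=L(1+B_1\tau)$ and $u=\beta_0\tau v(1+B_1\tau)$, reproduces all five displayed coefficients, including the one that contains the two-loop cusp coefficient $A_2$. Eq.~(\ref{eq:P}) supplies the terms $\tau^nv^{n+1}$ and $\tau^nv^n$ for every $n$.

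We now return to the gluon itself, and show that the quark-driven term dominates (\ref{eq:g}). Let
\[
H=\frac{NF_\phi}{C_{\phi,g}\Sigma}=\frac{Ng}{\Sigma}-V .
\]
At leading power $P_{qg}\,g$ drops out of the evolution of $\Sigma$, so $(\D+\Delta)(Ng/\Sigma)=p$. Eq.~(\ref{eq:K}) at $\ep=0$ then gives
\beq
\frac{dH}{d\ln Q^2}=-\Delta\,H+\Phi K .
\label{eq:H}
\eeq
Here $0<\Phi\le1$ by (\ref{eq:Phi}), and $0<K<3C_Fa$ for small $\lambda$ by (\ref{eq:kappa}).

Fix $\lambda_0<\lambda_*$, with $\gamma(\lambda_0)<1$, and evolve each moment upwards from the scale at which $\lambda=\lambda_0$. Our only condition on the input is that $|g/\Sigma|$ at that scale grows at most like a power of $\ln N$. This allows the counting rules, the form (\ref{eq:LO}) and the form used in Ref.~\cite{MRST}. The initial value $H_0$ is then at most $N$ times a power of $L$.

In the solution of (\ref{eq:H}), $H_0$ is multiplied by
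\[
\exp\Big[-\int\Delta\,d\ln Q^2\Big]\le C\,(\lambda/\lambda_0)^{A_1L/\beta_0},
\]
and the source adds a positive term no larger than $\max(\Phi K/\Delta)=O(1/L)$. Thus $H\to0$ for $0<\lambda<\lambda_0e^{-\beta_0/A_1}$. In this range, whatever the input,
\beq
\frac{g}{\Sigma}=\frac{C_F}{2(C_A-C_F)}\,\frac1{N\hat L}\,\Big[-2\,{\rm Re}\,e^G+O\big(N^\gamma/L\big)\Big].
\label{eq:final}
\eeq
This is the resummed form of (\ref{eq:LO}).

The phase in (\ref{eq:final}) is
\[
{\rm Im}\,G=-\frac{A_1}{\beta_0}\,\hat L\,\arctan\frac{\lambda}{2\pi}+O(1).
\]
Take any sufficiently large $Q^2$, and let $N$ run over the even integers for which $\lambda$ lies in a fixed closed subinterval of the above range. The phase changes by $O(1/N)$ at each step, and by an amount proportional to $1/a$ in total. So $g(N)/\Sigma(N)$ takes both signs. Non-negative distributions have non-negative moments. It follows that {\it at every sufficiently high scale the resummed $\msb$ gluon and quark singlet cannot both be non-negative for all $x$}. If the quarks are positive, it is the gluon that fails.

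Nothing similar happens to the physical gluon. The source in (\ref{eq:H}) is positive, so $H$ stays positive if it starts so. Nor is the effect a sign of higher twists, since $N\Lambda_{\rm QCD}^2/Q^2\sim N^{1-1/\lambda}$ is negligible for small $\lambda$. It comes from the points $N^\ep\simeq1$, which enter only through minimal subtraction. Eq.~(\ref{eq:Ek}) shows that their growth requires a running coupling, which is why it is absent from (\ref{eq:DL}). The argument of Refs.~\cite{POS} starts from the $O(\alpha_s)$ coefficient functions and presupposes a well-behaved expansion. We do not contradict it at fixed $x$, but its conclusion cannot be extended to all $x$ at once.

To conclude, the $\msb$ gluon at high $x$ is indeed driven by the quarks, as proposed in Ref.~\cite{MRST}, and in the limit studied here this follows from the evolution equations. The ratio $g/\Sigma$ is not enhanced by $\ln^2N$. It is given by (\ref{eq:final}), with no free parameters: it falls as $N^{\gamma-1}/\ln N$ and oscillates in sign.

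The result rests on the two-scale property, and is established at leading power in $1/N$ for $\lambda$ below a constant that we have not evaluated. It is also strictly asymptotic. For $n_f=3$ and $\lambda\le1$ we have $\gamma<0.01$, so the oscillating term overtakes the $O(1)$ remainder in $V$ only when $\ln N$ is at least several hundred. We have performed no global fit, and claim no improvement in the description of the jet data. What the result shows is that smoothness and positivity as $x\to1$ can be demanded of the physical gluon, but not of the $\msb$ gluon.

\end{document}
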